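\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, mathrsfs}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\M}{\mathbb M}

\title{a short proof of the Peter--Weyl filtration at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Zhu's theorem that the quantum function algebra at a root of unity
is filtered by the bimodules $V_{-\omega_0\lambda}^*\otimes V_\lambda^*$.
Each factor is obtained by sending a function $f$ to the bilinear form $f(xey)$,
where $e$ projects onto the weight $\lambda$.
The same map determines the cocommutative elements.
\end{abstract}

\maketitle

\section{Introduction}

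Let $U_q$ be Lusztig's quantum group of a simple Lie algebra $\mathfrak g$ at a root of unity,
and let $O_q$ be the specialization of the integral quantum function algebra.
For $\mathfrak g=\mathfrak{sl}_n$ and $q$ of odd order $\ell\geq n$,
Zhu [Z, Proposition 2.4 and Theorem 3.3] proved that $O_q$ is spanned by the matrix coefficients
of the tilting modules $T_\lambda$, and that adding these modules one at a time filters each linkage component of $O_q$
with factors $V_{-\omega_0\lambda}^*\otimes V_\lambda^*$. Here $V_\lambda$ is the Weyl module.
Our purpose is to give a simpler proof of this result.

For algebraic groups such a filtration is due to Koppinen and Donkin (see [K], [D2], [J, II.4.20]).
Three proofs in the quantum case are closest to our subject.
The one in [Z] first finds generators of the integral function algebra by a PBW calculation.
It then uses that projectives and tensor products of tilting modules are tilting,
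the vanishing of $\mathrm{Ext}^1$ between Weyl and dual Weyl modules, and a socle argument.
Tanisaki [T, Proposition 3.3] derives the filtration from Lusztig's refined Peter--Weyl theorem
for canonical bases [L3, 29.3.3].
Losev, Tsymbaliuk and Vu [LTV, Section 7] use Kempf vanishing, injective resolutions
and the cohomological criterion for good filtrations over $\mathfrak g\times\mathfrak g$.
(The last two papers allow more general ground rings.)

Our proof rests on one formula.
If $\lambda$ is maximal among the weights under consideration and $e\in U_q$ projects onto that weight,
then $(x,y)\mapsto f(xey)$ is a bilinear form on two Weyl modules,
and it vanishes exactly when $f$ belongs to the previous step of the filtration.
This bounds the dimension of each step from above.
Reduction from generic $q$ gives the same bound from below,
so we obtain the filtration and the description of $O_q$ by matrix coefficients at once.
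The statement about tilting modules follows by evaluating the formula on $T_\lambda$.

The argument involves no $\mathrm{Ext}$ groups, projectives, injectives or canonical bases.
Its one substantial input is Weyl's bound on the dimension of a highest weight module.
This is standard in all types, but it is usually deduced from Kempf vanishing or from canonical bases.
We therefore prove it directly for $\mathfrak{sl}_n$, the setting of [Z].
The existence of $T_\lambda$ and the linkage principle are quoted only in Theorem \ref{tilting},
whose statement refers to tilting modules and linkage classes.

Several ingredients are old.
Truncation by a set of weights is due to Donkin [D1], and the lattices we reduce also appear in [T].
Our formula is the transpose of the multiplication map $Re\otimes eR\to ReR$
from the theory of quasi-hereditary algebras $R$ [CPS].
Doty and Giaquinto [DG] apply that map, with a weight idempotent, to generalized $q$-Schur algebras;
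their treatment is elementary over $\Q(v)$ and relies on the canonical basis after specialization.
The point of the present paper is that a dimension count suffices at the root of unity itself,
and that the same formula identifies the resulting filtration with Zhu's.

Section 2 fixes notation and recalls Weyl modules.
Section 3 contains the formula (Lemma \ref{key}), the filtration (Theorems \ref{main} and \ref{tilting})
and the application to Hochschild cohomology (Proposition \ref{HH}).
Section 4 proves Weyl's bound for $\mathfrak{sl}_n$.

\section{The general setting}

Let $\mathfrak g$ be a simple complex Lie algebra with simple roots $\alpha_i$, weight lattice $X$,
dominant weights $X^+$ and Weyl group $\mathcal W$.
We order $X$ by the positive roots and put $\bar\lambda=-\omega_0\lambda$,
where $\omega_0$ is the longest element of $\mathcal W$.

Let $\mathbf U$ be the quantized enveloping algebra over $\Q(v)$, with the conventions of [Z] and antipode $S$.
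Its finite dimensional modules of type $\mathbf 1$ are direct sums of the absolutely simple highest weight modules
$\mathbf V_\lambda$, $\lambda\in X^+$.
The dimension $d_\lambda$ of $\mathbf V_\lambda$ is the classical one, so $d_{\bar\lambda}=d_\lambda$.
Set $\mathscr A_0=\Q[v,v^{-1}]$, and let $U=U^-U^0U^+$ be the $\mathscr A_0$-form of $\mathbf U$
generated by the $E_i^{(r)},F_i^{(r)},K_i^{\pm1}$ (see [L2]).
Let $O$ consist of those $\Q(v)$-linear combinations of matrix coefficients of the $\mathbf V_\lambda$
which map $U$ into $\mathscr A_0$.

Let $q$ be a root of unity of odd order $\ell>1$, prime to $3$ in type $G_2$.
Let $p$ be its minimal polynomial over $\Q$, and put
$$k=\mathscr A_0/(p)=\Q(q),\qquad U_q=U/pU,\qquad O_q=O/pO.$$
If $f\in O$ maps $U$ into $p\mathscr A_0$, then $f/p\in O$.
Thus $O_q$ is a subspace of the linear dual $U_q^*$.
A bimodule will mean a $U_q\times U_q$-module. The two actions on $U_q^*$ and on $O_q$ are
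$$(\rho_1(u)f)(x)=f(xu),\qquad (\rho_2(u)f)(x)=f(S(u)x).$$

Each $\nu\in X$ defines a character $\chi_\nu$ of $U^0$, and we write $M^\nu$ for the corresponding weight space of a module $M$.
If $t=\langle\nu-\nu',\alpha_i^\vee\rangle>0$, then
$$h=\begin{bmatrix}K_i;\,-\langle\nu',\alpha_i^\vee\rangle\\ t\end{bmatrix}\in U^0
\quad\text{satisfies}\quad \chi_\nu(h)=1,\quad\chi_{\nu'}(h)=0.$$
Given finitely many weights, a product of such elements $h$ and $1-h$
takes the value $1$ on a prescribed one and $0$ on the others. We call it a \emph{projector}.
In particular, weight decompositions pass to submodules and quotients, over $U$ as well as over $U_q$.

Let $\mathscr C_f$ be the category of finite dimensional $U_q$-modules that are sums of their weight spaces.
The set of weights of such a module is $\mathcal W$-stable,
and the simple objects are the modules $L_\lambda$ of highest weight $\lambda\in X^+$ (see [APW]).
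The dual $M^*$ has the action $(u\xi)(m)=\xi(S(u)m)$.
For $m\in M$ and $\xi\in M^*$ put $c_{m,\xi}(u)=\xi(um)$.
These matrix coefficients span a sub-bimodule $\M(M)$ of $U_q^*$.

A weight vector is \emph{primitive} if all $E_i^{(r)}$ with $r>0$ kill it.
A highest weight vector of $\mathbf V_\lambda$ generates a $U$-module $\mathscr V_\lambda$,
free of rank $d_\lambda$ over $\mathscr A_0$.
The Weyl module $V_\lambda=\mathscr V_\lambda/p\mathscr V_\lambda$ therefore has dimension $d_\lambda$,
and is generated by a primitive vector $z^+$ that spans its weight space of weight $\lambda$.

\begin{prop}\label{bound}
A module in $\mathscr C_f$ generated by a primitive vector of weight $\lambda\in X^+$ has dimension at most $d_\lambda$.
\end{prop}

This is part of Weyl's character formula for the universal finite dimensional highest weight module (see [APW], [A1]).
For $\mathfrak{sl}_n$ it is proved in Section 4, independently of what comes between.
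We use it through the following form of the universal property.
Fix a nonzero vector $z^-\in V_{\bar\lambda}$ of weight $\omega_0\bar\lambda=-\lambda$.
It generates $V_{\bar\lambda}$, because $\bar\lambda$ is a weight of $U_qz^-$ by $\mathcal W$-stability.

\begin{lemma}\label{universal}
Suppose that $M\in\mathscr C_f$ has no weight greater than $\lambda\in X^+$,
and that $e\in U_q^0$ acts on $M$ as the projection onto $M^\lambda$.
For $x,y\in U_q$, the operator $xey$ on $M$ is zero if $xz^+=0$ or if $S(y)z^-=0$.
\end{lemma}

\begin{proof}
Any $m\in eM$ is primitive. By Proposition \ref{bound}, the submodule of $V_\lambda\oplus M$ generated by $(z^+,m)$
has dimension at most $d_\lambda$. Its projection onto $V_\lambda$ is therefore injective, so $xz^+=0$ implies $xm=0$.

Now let $M'$ be the dual space of $M$ with the action $u\xi=\xi\circ S^{-1}(u)$.
For $\xi\in M'$, the vector $(z^-,\xi\circ e)\in V_{\bar\lambda}\oplus M'$ has weight $-\lambda$,
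and no smaller weight occurs in this module.
After twisting by the involution $E_i\leftrightarrow F_i$, $K_i\mapsto K_i^{-1}$, the vector is primitive of weight $\lambda$.
So it generates a submodule of dimension at most $d_\lambda=\dim V_{\bar\lambda}$.
As before, $S(y)z^-=0$ implies $0=S(y)(\xi\circ e)=\xi\circ ey$.
\end{proof}

\section{The filtration of $O_q$}

For a finite set $\pi\subset X^+$, let $\mathscr C(\pi)$ consist of the modules in $\mathscr C_f$
whose composition factors are among the $L_\mu$, $\mu\in\pi$, and set
$$A(\pi)=\sum_{M\in\mathscr C(\pi)}\M(M).$$
Thus $A(\emptyset)=0$.
Since $\mathscr C(\pi)$ is closed under direct sums, every element of $A(\pi)$ is a single matrix coefficient.

Let $\lambda$ be maximal in $\pi$.
Choose a projector $e\in U_q^0$ for $\lambda$ among the weights of the $L_\mu$, $\mu\in\pi$.
Lemma \ref{universal} applies to every $M\in\mathscr C(\pi)$, and by the maximality of $\lambda$,
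\begin{equation}\label{kill}
eM=0\quad\Longleftrightarrow\quad M\in\mathscr C(\pi\setminus\{\lambda\}).
\end{equation}
We regard $V_{\bar\lambda}^*\otimes V_\lambda^*$ as the space of bilinear forms on $V_{\bar\lambda}\times V_\lambda$.

\begin{lemma}\label{key}
The formula
$$\Phi(f)\bigl(S(y)z^-,\,xz^+\bigr)=f(xey),\qquad x,y\in U_q,$$
defines an exact sequence of bimodules
$$0\longrightarrow A(\pi\setminus\{\lambda\})\longrightarrow A(\pi)
\overset{\Phi}{\longrightarrow}V_{\bar\lambda}^*\otimes V_\lambda^*.$$
\end{lemma}

\begin{proof}
The form $\Phi(f)$ is well defined by Lemma \ref{universal}. The map $\Phi$ respects both actions, since
$$\bigl(\rho_1(u)\rho_2(u')f\bigr)(xey)=f\bigl(S(u')xeyu\bigr)=\Phi(f)\bigl(S(u)S(y)z^-,\,S(u')xz^+\bigr).$$
It vanishes on $A(\pi\setminus\{\lambda\})$ by \eqref{kill}.

Conversely, let $f=c_{m,\xi}$ be a coefficient of $M\in\mathscr C(\pi)$ with $\Phi(f)=0$.
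The module $N=\rho_1(U_q)f$ is a quotient of $U_qm$, so it lies in $\mathscr C(\pi)$.
We have $(\rho_1(ey)f)(x)=f(xey)=0$ for all $x,y$, that is, $eN=0$.
Hence $N\in\mathscr C(\pi\setminus\{\lambda\})$.
Finally $f$ is a coefficient of $N$, because $f(u)=(\rho_1(u)f)(1)$.
\end{proof}

Call $\pi$ \emph{saturated} if it contains every dominant weight lying below one of its elements.
Every finite subset of $X^+$ is contained in a finite saturated set.

\begin{theorem}\label{main}
We have $O_q=\sum_{M\in\mathscr C_f}\M(M)$.
Enumerate $X^+=\{\lambda_1,\lambda_2,\dots\}$ so that $\lambda_i\leq\lambda_j$ only if $i\leq j$.
Then the bimodules $A(\{\lambda_1,\dots,\lambda_i\})$ form an exhaustive increasing filtration of $O_q$
whose $i$-th factor is $V_{-\omega_0\lambda_i}^*\otimes V_{\lambda_i}^*$.
\end{theorem}

\begin{proof}
Let $\pi$ be finite and saturated, and put $d(\pi)=\sum_{\lambda\in\pi}d_\lambda^2$.
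Removing maximal elements one at a time, we see from Lemma \ref{key} that $\dim A(\pi)\leq d(\pi)$,
with equality only if each of the maps $\Phi$ is onto.

Let $R_\pi$ be the image of $U$ in $\bigoplus_{\lambda\in\pi}\operatorname{End}_{\mathscr A_0}(\mathscr V_\lambda)$.
It is free over the principal ideal domain $\mathscr A_0$.
Its rank is $d(\pi)$, since $\mathbf U$ maps onto
$\bigoplus_{\lambda\in\pi}\operatorname{End}_{\Q(v)}(\mathbf V_\lambda)$ by the density theorem.
As a left $U$-module, $R_\pi$ lies in a direct sum of copies of the $\mathscr V_\lambda$, $\lambda\in\pi$.
So it has a weight decomposition, its dominant weights belong to $\pi$, and $R_\pi/pR_\pi\in\mathscr C(\pi)$.
A linear form $\xi$ on this quotient of $U_q$ pulls back to the coefficient $c_{1,\xi}$.
Thus $(R_\pi/pR_\pi)^*$ is a subspace of $A(\pi)$ of dimension $d(\pi)$.
It follows that $A(\pi)=(R_\pi/pR_\pi)^*$ and that each $\Phi$ is onto.

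By its definition, $O$ is the union of the modules $\operatorname{Hom}_{\mathscr A_0}(R_\pi,\mathscr A_0)$.
Reducing modulo $p$ gives $O_q=\bigcup_\pi(R_\pi/pR_\pi)^*=\bigcup_\pi A(\pi)$.
Both assertions follow, as the sets $\{\lambda_1,\dots,\lambda_i\}$ are saturated.
\end{proof}

We turn to the form in which the theorem is stated in [Z].
Let $T_\lambda$ be the indecomposable tilting module of highest weight $\lambda$ (see [A2]).
Its weights are $\leq\lambda$, and $\lambda$ has multiplicity one.
The first step of its Weyl filtration and the last step of its dual Weyl filtration are maps
$$V_\lambda\hookrightarrow T_\lambda,\qquad \mathrm{pr}:T_\lambda\twoheadrightarrow V_{\bar\lambda}^*.$$
Let $\mathcal W_\ell$ be the affine Weyl group, generated by the dot action of $\mathcal W$
and the translations by $\ell$ times the roots.
The linkage principle [A1] says that the highest weights of the composition factors of an indecomposable module in $\mathscr C_f$
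lie in one $\mathcal W_\ell$-orbit.
Put $\Lambda_\mu=\sum_{\nu\in\mathcal W_\ell\cdot\mu\cap X^+}\M(T_\nu)$.

\begin{theorem}\label{tilting}
Let $\Gamma=\mathcal W_\ell\cdot\mu\cap X^+$ for some $\mu\in X$, or let $\Gamma=X^+$.
Enumerate $\Gamma=\{\nu_1,\nu_2,\dots\}$ so that $\nu_i\leq\nu_j$ only if $i\leq j$,
and put $P^i=\sum_{j\leq i}\M(T_{\nu_j})$.
Then $P^i=A(\{\nu_1,\dots,\nu_i\})$, and there is an isomorphism of bimodules
$$P^i/P^{i-1}\cong V_{-\omega_0\nu_i}^*\otimes V_{\nu_i}^*.$$
Moreover $O_q=\bigoplus_\mu\Lambda_\mu$, where $\mu$ runs over representatives of the orbits.
\end{theorem}

\begin{proof}
Put $\pi=\{\nu_1,\dots,\nu_i\}$ and $\lambda=\nu_i$.
Then $\lambda$ is maximal in $\pi$, and $T_\lambda\in\mathscr C(\pi)$ by linkage and the choice of the enumeration.
The linear form $m\mapsto\mathrm{pr}(m)(z^-)$ on $T_\lambda$ is nonzero,
and it vanishes on all weight spaces except the line $kz^+$.
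After rescaling $\mathrm{pr}$ we therefore have $em=\mathrm{pr}(m)(z^-)\,z^+$.
Hence $\xi(xeym)=\mathrm{pr}(m)(S(y)z^-)\,\xi(xz^+)$ for $m\in T_\lambda$ and $\xi\in T_\lambda^*$, which says that
$$\Phi(c_{m,\xi})=\mathrm{pr}(m)\otimes\xi|_{V_\lambda}.$$
So $\Phi$ maps $\M(T_\lambda)$ onto $V_{\bar\lambda}^*\otimes V_\lambda^*$.
Lemma \ref{key} now gives $A(\pi)=A(\pi\setminus\{\lambda\})+\M(T_\lambda)$,
and the assertions about $P^i$ follow by induction from $P^0=0$.

The case $\Gamma=X^+$ and Theorem \ref{main} give $O_q=\sum_\mu\Lambda_\mu$.
The sum is direct, because under $\rho_1$ different summands have no composition factor in common.
\end{proof}

As an application we recover [Z, Proposition 3.5].
Recall that the Hochschild cohomology $HH^0(O_q,O_q)$ of the coalgebra $O_q$
is the algebra of cocommutative elements, those $f$ with $f(xy)=f(yx)$ for all $x,y\in U_q$.

\begin{prop}\label{HH}
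The traces $\mathrm{tr}_{L_\lambda}$, $\lambda\in X^+$, are a basis of $HH^0(O_q,O_q)$,
and this algebra is isomorphic to $k[X]^{\mathcal W}$.
\end{prop}

\begin{proof}
Let $f\in A(\pi)$ be cocommutative, with $\lambda$ and $e$ as in Lemma \ref{key}.
Subtracting $f(e)\,\mathrm{tr}_{L_\lambda}$, we may assume that $f(e)=0$.
On all modules in $\mathscr C(\pi)$ we have $e^2=e$ and
$$e\,u^-u^0u^+e=\varepsilon(u^-)\chi_\lambda(u^0)\varepsilon(u^+)\,e
\qquad(u^\pm\in U_q^\pm,\ u^0\in U_q^0),$$
where $\varepsilon$ is the counit.
Hence $f(xey)=f(eyxe)=0$, and $f\in A(\pi\setminus\{\lambda\})$.
By induction the traces span.
Restriction to $U_q^0$ is an algebra map sending $\mathrm{tr}_{L_\lambda}$ to the character of $L_\lambda$
in $\bigoplus_\nu k\chi_\nu\cong k[X]$, and these characters are a basis of $k[X]^{\mathcal W}$.
\end{proof}

\begin{remark}
Whether $O_q$ contains all matrix coefficients outside type $A$ was left undecided in [Z, Remark 3.6].
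It is known that it does, see [T, Proposition 3.2].
Theorem \ref{main} shows that this, too, is a consequence of Proposition \ref{bound}.
\end{remark}

\section{The case of $\mathfrak{sl}_n$}

In this section we prove Proposition \ref{bound} for $\mathfrak{sl}_n$ by restricting to $\mathfrak{sl}_{n-1}$.
The method is that of Gelfand--Tsetlin patterns,
and monomials like those below are familiar from the monomial bases of [Li]; compare also [MY].

Write $\alpha_i=\epsilon_i-\epsilon_{i+1}$ and $\lambda=\sum_j\lambda_j\epsilon_j$
with integers $\lambda_1\geq\dots\geq\lambda_n$.
Let $U_q'$ be the quantum group of $\mathfrak{sl}_{n-1}$, on the indices $i\leq n-2$.
For $a\in\N^{n-1}$ put $b_i=a_1+\dots+a_i$ and
$$F_a=F_{n-1}^{(b_{n-1})}\cdots F_2^{(b_2)}F_1^{(b_1)}.$$
This element has degree $-\gamma_a$, where $\gamma_a=\sum_ja_j(\epsilon_j-\epsilon_n)$.
The weights $\gamma_a$ are pairwise distinct.

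\begin{lemma}\label{monomials}
$U_q^-=\sum_a (U_q')^-F_a$.
\end{lemma}

\begin{proof}
By the PBW theorem ([L1], [L3, Chapters 40--41]), the ordered products of divided powers of root vectors are a basis of $U_q^-$.
Choose the order so that the root vectors of $U_q'$ stand on the left.
The remaining positive roots are the $\epsilon_j-\epsilon_n$.
Hence the quotient of $U_q^-$ by
$$J=\sum_{i\leq n-2,\ r>0}F_i^{(r)}U_q^-$$
has dimension at most one in each degree $-\gamma_a$, and is zero in all other degrees.

We check that $F_a\notin J$.
Let $x_1,\dots,x_n$ be the basis of the natural module with $F_ix_j=\delta_{ij}x_{i+1}$.
By the coproduct formula, $F_i^{(r)}$ sends a tensor product of basis vectors to the sum,
with powers of $q$ as coefficients, of the tensors obtained by changing $r$ factors $x_i$ into $x_{i+1}$.
Take $t=x_1^{\otimes a_1}\otimes\dots\otimes x_{n-1}^{\otimes a_{n-1}}$.
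When $F_a$ is applied to $t$, each $F_i^{(b_i)}$ meets exactly $b_i$ factors $x_i$.
So $F_at$ is a power of $q$ times $x_n^{\otimes b_{n-1}}$.
This tensor does not occur in any element of $Jt$, since $F_i^{(r)}$ with $i\leq n-2$ and $r>0$
produces a factor $x_{i+1}\neq x_n$.

Thus $U_q^-=J+\sum_akF_a$, and the lemma follows by induction on the height of the degree.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bound} for $\mathfrak{sl}_n$]
We use induction on $n$, the case $n=1$ (where $U_q=k$) being trivial.
Let $M\in\mathscr C_f$ be generated by a primitive vector $m$ of weight $\lambda$.
Then $M=U_q^-m$, so all weights of $M$ are $\leq\lambda$.

Suppose that $F_am\neq0$. For each $i$, the weight $\nu=\lambda-\sum_{j\leq i}b_j\alpha_j$ then occurs in $M$,
and so does its image $s_i\nu$ under the $i$-th simple reflection.
With $b_0=0$, the coefficient of $\alpha_i$ in $\lambda-s_i\nu$ is
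$$b_i+(\lambda_i-\lambda_{i+1}+b_{i-1}-2b_i)=\lambda_i-\lambda_{i+1}-a_i.$$
Consequently
\begin{equation}\label{interlace}
0\leq a_i\leq\lambda_i-\lambda_{i+1}\qquad(1\leq i\leq n-1).
\end{equation}

List the vectors $F_am$, for $a$ satisfying \eqref{interlace}, as $m_1,\dots,m_s$ in order of increasing height of $\gamma_a$.
By Lemma \ref{monomials}, $M=\sum_h(U_q')^-m_h$.
For $r>0$ the weight of $E_i^{(r)}m_j$ is greater than that of $m_j$,
so this vector lies in $\sum_{h<j}(U_q')^-m_h$.
Hence the $U_q'$-modules $\sum_{h\leq j}U_q'm_h$ filter $M$,
and the factor belonging to $a$ is zero or is generated by a primitive vector of weight
$\mu=(\lambda_1-a_1,\dots,\lambda_{n-1}-a_{n-1})$.
By \eqref{interlace} and induction,
$$\dim M\ \leq\sum_{\lambda_1\geq\mu_1\geq\lambda_2\geq\dots\geq\mu_{n-1}\geq\lambda_n}d_\mu\ =\ d_\lambda,$$
where $d_\mu$ refers to $\mathfrak{sl}_{n-1}$.
The equality is the classical branching rule for the complex Lie algebras $\mathfrak{gl}_{n-1}\subset\mathfrak{gl}_n$.
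\end{proof}

\end{document}
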